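\documentclass[prl,twocolumn]{revtex4}
\usepackage{bm}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Radiative falloff around rotating black holes for arbitrary definitions of the multipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine how the late-time tail $t^{-n}$ of a pure multipole $\ell^*$ outside a subextremal Kerr black hole depends on the slice, spheres, angles and tetrad that define the multipole, for any integer spin $s$. On generic slices the least allowed mode fixes $n$ for every $\ell^*$. For scalar fields the same holds in Cartesian Kerr-Schild coordinates. Unless the spheres are those of Boyer and Lindquist, $n\le 2|s|+5$ for infinitely many $\ell^*$. We classify the choices for which $n\to\infty$ with $\ell^*$, and prove that $\liminf n/\ell^*$ is then the reciprocal of an integer. No choice restores the Schwarzschild law: $n\le\ell^*+|s|+3$ for infinitely many $\ell^*$, and this bound is optimal.
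\end{abstract}
\maketitle

The decay of radiation outside black holes has been investigated since the work of Price \cite{price}. In the Schwarzschild geometry each multipole evolves on its own, and generic compactly supported data with multipole number $\ell^*$ leave a tail $t^{-(2\ell^*+3)}$ at fixed radius.

Rotation couples the multipoles, and two rules have been proposed for the resulting tail. Burko and Khanna \cite{bk03} argued, with numerical support, that it is $t^{-(2\ell_{\rm min}+3)}$, where $\ell_{\rm min}$ is the least multipole allowed by the spin and the symmetries. Hod \cite{hod} predicted a ``memory'' of the initial multipole, with an exponent that grows like $\ell^*$ (see also \cite{barack-ori,poisson}).

Later work showed that the answer depends on the coordinates. Simulations of scalar fields follow the first rule in Cartesian Kerr-Schild coordinates \cite{scheel,tkt} and the second in Boyer-Lindquist (BL) coordinates \cite{gpp,tkt,zkb}. Burko and Khanna subsequently found Hod's rate in ingoing Kerr coordinates too, and suggested that slicings fall into equivalence classes \cite{bk09}. The generic leading tail has since been proved \cite{hintz,aag,ma-zhang,millet}, and expansions to high order are available \cite{casals}. Angelopoulos, Aretakis and Gajic \cite{aag} proved the asymptotics of the scalar projections $\ell=0$, $1$ and $\ge2$ on BL spheres, and observed that on these spheres the modes decouple at late times. As far as we know, the dependence on the definition of a multipole has been studied only through examples. It has remained open which definitions produce memory, and whether a better one could recover Price's law.

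In this paper we answer both questions, for any integer spin and all $0<|a|<M$. The rule of Ref.~\cite{bk03} is the generic one. Memory is possible only on BL spheres, and it is never much stronger than Hod found.

Let $(t,r,\theta,\phi)$ be BL coordinates, and put
\[
p=|s|,\quad x=r-M,\quad b^2=M^2-a^2,\quad r_+=M+b,
\]
$\Delta=x^2-b^2$ and $\Sigma=r^2+a^2\cos^2\theta$. The ingoing coordinates are $v=t+r_*$ and $\varphi=\phi+r_\sharp$, where $r_*'=(r^2+a^2)/\Delta$ and $r_\sharp=-\int_r^\infty a\,dr/\Delta$. In the tetrad of Ref.~\cite{bk03} the Teukolsky equation is ${\cal T}\psi=0$, with
\begin{align}
{\cal T}={}&\Delta\partial_r^2+[(1-s)\Delta'+2(r^2+a^2)\partial_v+2a\partial_\varphi]\partial_r\nonumber\\
&+2(1-2s)r\partial_v-{\cal A},\nonumber\\
{\cal A}={}&-\frac{1}{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta-\frac{(\partial_\varphi+is\cos\theta)^2}{\sin^2\theta}+s\nonumber\\
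&-a^2\sin^2\theta\,\partial_v^2-2a\partial_v\partial_\varphi+2ias\cos\theta\,\partial_v .\label{teuk}
\end{align}

We call a definition of the multipoles a {\it frame}. It consists of three smooth but otherwise arbitrary choices:

(i) a spacelike slice $t=h(r,\theta,\phi)$ of the exterior;

(ii) oriented coordinates $(\rho,\Omega)\in[\rho_1,\rho_2]\times S^2$ on a shell of that slice which surrounds the hole;

(iii) a nowhere vanishing factor $\nu$ that converts spin-$s$ functions of $\Omega$ into Teukolsky functions.

The factor $\nu$ accounts for any boost or spin of the tetrad and any rescaling of the field. As in Ref.~\cite{tkt}, {\it pure data} are
\begin{equation}\label{data}
\psi=0,\qquad \partial_t\psi=\nu\,g(\rho)\,{}_sY_{\ell^*m}(\Omega),
\end{equation}
with $g\in C_c^\infty(\rho_1,\rho_2)$. We shall see that the field at fixed $r$ has a tail $t^{-n}$ with integer $n$, or else decays faster than any power. Let $n(\ell^*,m)$ be the least exponent over all $g$, which is the exponent for generic $g$, and let $n(\ell^*)=\min_m n(\ell^*,m)$.

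The frame has a weight $w=\nu AJ$. Here $A=-\Sigma\,|d(t-h)|^2>0$, in signature $(-+++)$, and $J$ is defined by $\sin\theta\,dr\,d\theta\,d\phi=J\,d\rho\,d\Omega$. A function on the shell is {\it polynomial} if its expansion in the spin-weighted harmonics of $\Omega$ terminates, uniformly in $\rho$. Its {\it degree} is the highest multipole present.

\medskip\noindent{\bf Theorem 1.} {\it (a) Fix axisymmetric choices of $(\rho,\Omega)$ and $\nu$. For a residual set of axisymmetric slices in the $C^\infty$ topology,
\[
n(\ell^*,m)=2\max(|s|,|m|)+3\quad\text{for all }\ell^*,m .
\]
(b) For $s=0$ and $\nu=1$, in the spherical coordinates built from the Cartesian Kerr-Schild coordinates, $n(\ell^*,m)=2\ell_{\rm min}+3$ for all $\ell^*,m$. Here $\ell_{\rm min}\in\{|m|,|m|+1\}$ has the parity of $\ell^*$.}

\medskip\noindent{\bf Theorem 2.} {\it If $r$ is not constant on one of the spheres $\rho={\rm const}$, then $n(\ell^*)\le2|s|+5$ for infinitely many $\ell^*$. For $s=0$ the number $5$ cannot be lowered.}

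\medskip\noindent{\bf Theorem 3.} {\it (a) $n(\ell^*)\to\infty$ if and only if $r$ is constant on every sphere and the functions
\[
h,\quad \cos\theta,\quad \sin\theta\,e^{i\phi},\quad w\,{}_s\bar Y_{pm}(\theta,\phi)\ \ (|m|\le p)
\]
are polynomial. In that case
\begin{equation}\label{slope}
\liminf_{\ell^*\to\infty}\frac{n(\ell^*)}{\ell^*}=\frac1D,\qquad D=\deg(h+ia\cos\theta),
\end{equation}
and every integer $D\ge1$ occurs. In all other frames the lower limit is zero.

(b) In every frame $n(\ell^*)\le\ell^*+|s|+3$ for infinitely many $\ell^*$. There is a frame with $n(\ell^*)\ge\ell^*+|s|+3$ for all $\ell^*$.}
\medskip

Our tool is a criterion that reads off the tail from the data. For $\psi=e^{\sigma v+im\varphi}R(r)S(\theta)$, with $\sigma=-i\omega$, the equation separates into ${\cal A}S=\lambda S$ and
\begin{align}
{\cal L}R\equiv{}&\Delta R''+[(1-s)\Delta'+2\sigma(r^2+a^2)+2iam]R'\nonumber\\
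&+[2(1-2s)\sigma r-\lambda]R=0 .\label{rad}
\end{align}
At $\sigma=0$ the eigenvalues are $\lambda_0=(\ell+s)(\ell+1-s)$, with $\ell\ge\max(p,|m|)$. Apart from the constant $-2am\omega$, the angular perturbation is a bounded multiplication operator. Hence $\lambda$ and the normalized eigenfunction $S_{\ell m}$ are holomorphic in a disc independent of $\ell,m$ \cite{kato}. There $|\lambda-\lambda_0|\le C(\ell+1)|\sigma|$, and $S_{\ell m}$ is bounded by a power of $\ell+1$. The $j$th Taylor coefficient of $S_{\ell m}$ contains only multipoles up to $\ell+j$.

The exponents of (\ref{rad}) at $r_+$ are $0$ and $s-(2Mr_+\sigma+iam)/b$. At $\sigma=0$, a power series in $x$ gives a monic polynomial solution $R_{\ell m}$ of degree $\ell+s$. Up to scale it is the only solution analytic at $r_+$. (For $m=0$ and $s>0$ the equation reduces to Legendre's, whose second solution has a logarithm.) Let $R^{\rm in}$ be the solution analytic at $r_+$, normalized to be holomorphic near $\sigma=0$ and equal to $R_{\ell m}$ at $\sigma=0$.

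With $\mu=\Delta^{-s}e^{2\sigma r_*+2imr_\sharp}$, the function
\begin{equation}\label{U}
U_{\ell m}=e^{-\sigma v-im\varphi}\mu R^{\rm in}S_{\ell m}=\sum_{k\ge0}\sigma^kU_{\ell mk}
\end{equation}
solves the transposed equation. Its Taylor coefficients define the charges
\begin{equation}\label{Q}
Q_{\ell mk}=\int_{t=h}A\,U_{\ell mk}\,\partial_t\psi\,\sin\theta\,dr\,d\theta\,d\phi .
\end{equation}

\medskip\noindent{\bf Lemma.} {\it Let $\psi=0$ on the slice, and let $\partial_t\psi$ be smooth with compact support in $r>r_+$. Suppose that $Q_{\ell mk}=0$ whenever $2\ell+3+k<n$. Then, locally uniformly in $r>r_+$,
\begin{align}
\psi={}&\frac{(-1)^n(n-1)!}{t^n}\sum C_\ell\,Q_{\ell mk}R_{\ell m}(r)\,{}_sY_{\ell m}(\theta,\varphi)\nonumber\\
&+O(t^{-n-1/4}),\label{tail}
\end{align}
where the sum is over $m$ and $2\ell+3+k=n$, and
\[
C_\ell=(-1)^{\ell+s}\,4^{\ell+1}M\,\frac{(\ell-s)!\,(\ell+s)!}{[(2\ell+1)!]^2}.
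\]}

The branch-cut mechanism behind (\ref{tail}) is known \cite{hod,casals}, and its leading terms are proved in Refs.~\cite{hintz,aag,ma-zhang,millet}. We include a proof because we need all orders, for arbitrary data.

We use one PDE result. Theorem 1.1 of Millet \cite{millet} implies that, for $|a|<M$ and any $s$, a solution with smooth compactly supported data satisfies
\begin{equation}\label{millet}
|(\tau\partial_\tau)^j\psi|\le C_j\,r\,\tau^{-3/2}\qquad(\tau\ge1,\ r\ge r_+)
\end{equation}
for all $j$. Up to constants, $\tau$ equals $v$ near the horizon and $t-r_*$ at large $r$. We place its origin so that $\tau\ge1$ in the future of the data.

Switch $\psi$ on smoothly just after the slice. Then ${\cal T}\psi=F$ has compact support, and Green's identity gives $-\int FU_{\ell m}=\sum_kQ_{\ell mk}\sigma^k$. By (\ref{millet}), the transform $\hat\psi=\int e^{-\sigma v}\psi\,dv$ is holomorphic for ${\rm Re}\,\sigma>0$, continuous up to ${\rm Re}\,\sigma=0$, and $O(re^{-2r{\rm Re}\,\sigma})$. Its spheroidal components obey ${\cal L}\hat\psi_{\ell m}=f_{\ell m}$, where $f_{\ell m}$ is holomorphic in the disc and compactly supported. Since ${\cal A}$ commutes with ${\cal T}$, both $\hat\psi_{\ell m}/r$ and $f_{\ell m}$, the latter with all its derivatives, decay faster than any power of $\ell$.

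The components satisfy the expected boundary conditions. They are outgoing at infinity because they decay exponentially. For large ${\rm Re}\,\sigma$ the second exponent at $r_+$ has negative real part, so boundedness forces analyticity at $r_+$. This property persists under continuation to small $\sigma$ along a path that avoids the isolated algebraic singularities of the angular eigenproblem \cite{kato}.

Consider first a fixed mode. The function $y=(\mu\Delta)^{1/2}R$ satisfies $y''+Vy=0$, where, with $K=(r^2+a^2)\omega-am$,
\begin{equation}\label{V}
V=\frac{(K-isx)^2+b^2}{\Delta^2}+\frac{4is\omega r-\lambda+s}{\Delta}.
\end{equation}
Write $L=\ell(\ell+1)$, and read $sm/L$ as $0$ when $\ell=0$. First-order perturbation theory gives $\lambda=\lambda_0-2am\omega(1+s^2/L)+O(\omega^2)$. Therefore
\begin{align*}
V={}&\omega^2+\frac{2\omega(2M\omega+is)}{x}-\frac{L-2ams^2\omega/L+O(\omega^2)}{x^2}\\
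&+\frac{2isam+O(\omega)}{x^3}+O(x^{-4}).
\end{align*}
The shift $\xi=x+isam/L$ removes both of the displayed terms that contain $am$. With $z=2\sigma\xi$ and $\varkappa=-s-2M\sigma$ we obtain
\begin{equation}\label{whit}
y_{zz}+\Big(-\frac14+\frac{\varkappa}{z}-\frac{L-E}{z^2}\Big)y=0 ,
\end{equation}
where $E=O(|\sigma|^2+|\xi|^{-2})$ is holomorphic in $(\sigma,1/\xi)$.

At fixed $z$ we have $E=O(\sigma^2)$. The Volterra equation from $z=+\infty$ thus gives an outgoing solution
\[
y^{\rm up}=W_{\varkappa,\ell+1/2}(z)+O(\sigma^2),
\]
holomorphic in $\sigma$ at fixed $z$. The error is locally uniform on the logarithmic cover of $z\ne0$. We need two facts about the Whittaker function \cite{dlmf}. At $\sigma=0$, $z^\ell W$ is entire, with value $c=(2\ell)!/(\ell+s)!$ at the origin. Also, the $z$-Wronskian of $W(z)$ and $W(ze^{2\pi i})$ is
\begin{align}
&\frac{2\pi i}{\Gamma(-\ell-\varkappa)\Gamma(\ell+1-\varkappa)}\nonumber\\
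&\qquad=4\pi iM\sigma(-1)^{\ell+s}\frac{(\ell-s)!}{(\ell+s)!}+O(\sigma^2).\label{wr}
\end{align}

To reach fixed $r$, put $P=z^\ell y^{\rm up}$ and $e=z^2/4-\varkappa z-E$. Integrating (\ref{whit}) inward along a ray from $|z_0|=\delta$ gives
\[
P(z)=P(z_0)+z_0P'(z_0)k(z/z_0)+\int_{z_0}^zk(z/\zeta)\,eP\,\frac{d\zeta}{\zeta},
\]
with $k(u)=(u^{2\ell+1}-1)/(2\ell+1)$. The kernel is bounded, and $\int|e\,d\zeta/\zeta|=O(\delta+|\xi|^{-2})$. By Gronwall's inequality, $P=c+O(\delta+|\xi|^{-2})+o(1)$ as $\sigma\to0$ with bounded argument. Hence $c^{-1}(2\sigma)^\ell y^{\rm up}$ tends to the static solution that behaves as $r^{-\ell}$. Extend that static solution to a solution $y^\sharp$ holomorphic in $\sigma$, and write
\begin{equation}\label{kappa}
c^{-1}(2\sigma)^\ell y^{\rm up}=\alpha\,(y^\sharp+\kappa\,y^{\rm in}).
\end{equation}
Then $\alpha\to1$ and $\kappa\to0$. The Wronskian ${\cal W}$ of $y^\sharp$ and $y^{\rm in}$ is $2\ell+1+O(\sigma)$.

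Continuing $y^{\rm up}$ once around $\sigma=0$ is the same as continuing it once around a large circle in $r$. The monodromy matrix of that circle is holomorphic in $\sigma$. It is the identity at $\sigma=0$, where both basis solutions are Laurent series. We can therefore write it as $e^{2\pi iN(\sigma)}$ with $N(0)=0$. The vector $\sigma^{-N}(\alpha,\alpha\kappa)$ is single valued and bounded, hence holomorphic. It follows that $\kappa$ is a convergent power series in $\sigma$ and $\sigma\ln\sigma$.

Now take the Wronskian of (\ref{kappa}) with its continuation, and use (\ref{wr}). The jump of $\kappa$ is $2\pi i(2\ell+1)C_\ell\sigma^{2\ell+2}[1+o(1)]$. This identifies the first logarithmic term of the series:
\[
\frac{\kappa}{2\ell+1}=\text{polynomial}+C_\ell\sigma^{2\ell+2}\ln\sigma+O(|\sigma|^{2\ell+5/2}).
\]
In the Green function built from $y^{\rm in}$ and $y^{\rm up}$, only $\kappa$ fails to be holomorphic. Thus
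\begin{equation}\label{low}
\hat\psi_{\ell m}=\text{holomorphic}+\frac{\kappa}{{\cal W}}R^{\rm in}\sum_kQ_{\ell mk}\sigma^k .
\end{equation}

We next show that the sum of the high modes is regular at $\sigma=0$. The argument is a frequency-domain version of the elliptic hierarchy of Ref.~\cite{aag}. Define
\[
\|R\|_{j,\gamma}^2=\sum_{i\le j}\int_{r_+}^\infty|r^{i-\gamma}\partial_r^iR|^2\,\frac{dr}{r},
\]
and write ${\cal L}={\cal L}_0+\sigma{\cal L}_1(\sigma)$. We claim that, for $\gamma>p$ and all $\ell$ above a threshold depending on $\gamma$,
\begin{equation}\label{ell}
\|R\|_{p+1,\gamma}\le C\|{\cal L}_0R\|_{p,\gamma}
\end{equation}
uniformly in $\ell,m$, whenever $R$ is smooth at $r_+$ and the norms are finite.

Suppose first that $s\le0$. Take a smooth nonincreasing $\chi>0$, equal to $1$ for $r\le4M$ and proportional to $r^{-2\gamma}$ at large $r$, and put $\eta=-2\chi'$. Integration by parts gives
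\begin{align*}
&{\rm Re}\int(2\chi\bar R'-\eta\bar R){\cal L}_0R=\lambda_0|R(r_+)|^2\\
&\quad+\int[(1-2s)\chi\Delta'+\tfrac32\eta\Delta]|R'|^2+\tfrac12\lambda_0\int\eta|R|^2\\
&\quad+{\rm Re}\int(\eta'\Delta+s\eta\Delta'-2iam\eta)R'\bar R .
\end{align*}
For large $\ell$ we have $m^2\le2\lambda_0$, so the $am$ term is bounded by $\frac14\lambda_0\eta|R|^2+8a^2\eta|R'|^2$. It is absorbed because $\Delta\ge8a^2$ where $\eta\neq0$. The other cross terms are absorbed for large $\lambda_0$, since $(\eta'\Delta+s\eta\Delta')^2\le C\eta\chi\Delta'$. With Poincar\'e's inequality on bounded intervals, we get $\|R\|_{1,\gamma}\le C\|{\cal L}_0R\|_{0,\gamma}$.

Differentiation lowers the spin in the static operator: $\partial_r{\cal L}_0^{(s)}={\cal L}_0^{(s-1)}\partial_r$. For any $s$ we may therefore apply the last estimate to $\partial_r^pR$, with weight $\gamma-p$. The lower derivatives are recovered one at a time, by solving the differentiated equations for their undifferentiated terms. This proves (\ref{ell}).

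We also need an initial bound on $R=\hat\psi_{\ell m}$. Differentiate ${\cal L}R=f_{\ell m}$ a total of $p$ times, multiply by $\partial_r^{p+1}\bar R$, and integrate over $[r_+,4M]$. The coefficient of $|\partial_r^{p+1}R|^2$ in the real part is at least $(p+\frac12-s)\Delta'>0$, and the boundary term is nonnegative. On this interval, therefore,
\[
\|R\|_{H^{p+1}}\le C\|f_{\ell m}\|_{H^p}+C\ell^2\|R\|_{H^p}.
\]
Interpolation replaces the last term by $C\ell^{2p+2}\|R\|_{L^2}$. For $r\ge4M$, ordinary ODE estimates on unit intervals lose only powers of $\ell$. Hence $\|\hat\psi_{\ell m}\|_{p+1,p+3}$ decays faster than any power of $\ell$, uniformly for small $\sigma$ with ${\rm Re}\,\sigma>0$.

By (\ref{ell}), ${\cal L}_0$ has a bounded left inverse ${\cal G}_\gamma$, and
\[
\hat\psi_{\ell m}={\cal G}_\gamma(f_{\ell m}-\sigma{\cal L}_1\hat\psi_{\ell m}).
\]
Moreover $\|{\cal L}_1R\|_{p,\gamma+1}\le C\ell\|R\|_{p+1,\gamma}$. Substitute this identity into itself $n$ times, with $\gamma=p+3+n,\dots,p+4$. Above a threshold in $\ell$, each $\hat\psi_{\ell m}$ is then a holomorphic function plus $O(|\sigma|^n)$, with bounds that decay rapidly in $\ell$. Summing these modes, and using (\ref{low}) for the finitely many others, gives on the imaginary axis
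\[
\hat\psi=\text{polynomial}+B\,\sigma^{n-1}\ln\sigma+O(|\sigma|^{n-1/2}),
\]
where $B$ is the sum in (\ref{tail}).

It remains to invert the transform. Subtract from $\psi$ the function $(-1)^n(n-1)!\,Bv^{-n}$, cut off smoothly at early times. This removes the logarithm and leaves a remainder that still obeys (\ref{millet}) locally. Convolve the remainder with a kernel of width $T=v^{1-\epsilon}$, whose transform is smooth, compactly supported and equal to $1$ near zero. By Taylor's formula and (\ref{millet}), this changes its value at $v$ by $O(v^{-\infty})$. In the convolution, the polynomial part of the transform contributes $O(v^{-\infty})$ and the error term contributes $O(T^{-n-1/2})$. A small $\epsilon$ gives (\ref{tail}), and the Lemma is proved.

The terms of the sum in (\ref{tail}) are orthogonal and cannot cancel. Inserting (\ref{data}) in (\ref{Q}), we conclude that $n(\ell^*,m^*)$ is the least value of $2\ell+3+k$ for which
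\begin{equation}\label{crit}
\int w\,U_{\ell mk}\;{}_sY_{\ell^*m^*}(\Omega)\,d\Omega\ne0
\end{equation}
for some $m$ and some $\rho$. In particular,
\begin{equation}\label{liminf}
\liminf_{\ell^*\to\infty}n(\ell^*)=\min\{2\ell+3+k\},
\end{equation}
where the minimum is over those $wU_{\ell mk}$ that are not polynomial.

We now prove Theorem 1. In an axisymmetric frame only $m=m^*$ contributes to (\ref{crit}). So it suffices to make the integral nonzero for $k=0$ and $\ell=\max(p,|m|)$, which is an open condition on $h$. Choose an interior sphere $\rho=\rho_0$ on which $U_{\ell m0}\not\equiv0$. Near it, add $\epsilon(\rho-\rho_0)\beta(\Omega)$ to $h$, with $\beta$ axisymmetric. The integral on that sphere is a quadratic polynomial in $\epsilon$, with leading coefficient
\[
-\int\beta^2\,\nu J\Sigma\,|d\rho|^2\,U_{\ell m0}\;{}_sY_{\ell^*m}\,d\Omega .
\]
Here $|d\rho|^2>0$, because $\rho$ depends only on $r$ and $\theta$. The coefficient is nonzero if $\beta$ is concentrated near a suitable latitude. The condition is therefore also dense, and Baire's theorem gives part (a).

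For part (b) the slice is $v-r={\rm const}$. The coordinates $(\rho,\vartheta,\phi')$ are the spherical coordinates of $x_1+ix_2=(r+ia)\sin\theta\,e^{i\varphi}$, $x_3=r\cos\theta$, with $\rho^2>r_+^2+a^2$. The weight is $w=\rho^2(1+2Mr/\Sigma)$. Reflection symmetry excludes $\ell<\ell_{\rm min}$ from (\ref{crit}), and by complex conjugation we may take $m\ge0$.

Put $\ell=\ell_{\rm min}$ and $\ell^*=\ell+2j$. Up to a constant, $U_{\ell m0}=\rho^\ell\bar Y_{\ell m}(\Omega)\Phi(r)$, where
\[
\Phi=\frac{R_{\ell m}e^{2imr_\sharp}}{(r-ia)^mr^{\ell-m}}=1-\frac{\ell M}{r}+\frac{c_0-iamM}{r^2}+\cdots
\]
and $c_0$ is real. This follows from $R_{\ell m}=x^\ell+iamx^{\ell-1}+\cdots$, whose next coefficient is real. The integral (\ref{crit}) is analytic in $\rho$, so we only need it to be nonzero at large $\rho$. This is clear for $j=0$.

For $j\ge1$, the real function $\bar Y_{\ell m}Y_{\ell^*m}$ is orthogonal to all polynomials in $\cos\vartheta$ of degree below $2j$, but not to $\cos^{2j}\vartheta$. Both $\rho/r$ and $\rho r/\Sigma$ are power series in $a^2/\rho^2$ and $u=-a^2\cos^2\vartheta/\rho^2$. The leading contribution of any term thus comes from its coefficient of $u^j$ at $a^2/\rho^2=0$. In that limit
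\[
\frac{\rho^2}{r^2}=X,\qquad\frac{\rho r}{\Sigma}=\frac{X^{1/2}}{1-uX^2},\qquad X=1+uX^2 .
\]
The series $X$ and $X^{1/2}=(1-uX)^{-1/2}$ have positive coefficients.

If $m\ne0$, the imaginary part of $(1+2Mr/\Sigma)\Phi$ starts with $-amMX/\rho^2$, which gives a nonzero contribution. If $m=0$, then $\ell\le1$ and the first nonconstant term is
\[
\frac{M}{\rho}X^{1/2}\Big(\frac{2}{1-uX^2}-\ell\Big).
\]
All its coefficients are positive. This proves Theorem 1.

The amplitude is simple when $m=0$ and $\ell^*\ge2$ is even. We have $r/\Sigma={\rm Re}\,[x_1^2+x_2^2+(x_3-ia)^2]^{-1/2}$, so the data $\partial_t\psi=g(\rho)P_{\ell^*}(\cos\vartheta)$ give
\begin{equation}\label{amp}
\psi\sim-\frac{16M^2(ia)^{\ell^*}}{(2\ell^*+1)\,t^3}\int g(\rho)\,\rho^{1-\ell^*}d\rho .
\end{equation}
The $t^{-3}$ tail is thus proportional to the Kerr multipole moment $M(ia)^{\ell^*}$.

Theorems 2 and 3 rest on the structure of the lowest axisymmetric mode. From (\ref{rad}), $R_{p0}=\Delta^{\max(s,0)}$ and $R_{p+1,0}=xR_{p0}$. We can write
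\begin{equation}\label{factor}
U_{p0}=U_{p00}\,e^{-\sigma t}\,{\cal R}(\sigma,r)\,{\cal S}(\sigma,\zeta),\qquad\zeta=\cos\theta,
\end{equation}
where ${\cal R}=\Delta^{-(p+1)/2}y^{\rm in}$ and ${\cal S}$ both equal $1$ at $\sigma=0$. The angular equation becomes
\begin{align}
&(1-\zeta^2){\cal S}''-(2p+2)\zeta{\cal S}'\nonumber\\
&\quad+[a^2\sigma^2(1-\zeta^2)-2ias\sigma\zeta+\lambda-\lambda_0]{\cal S}=0 .\label{ang}
\end{align}
The coefficient of $\sigma^j$ in ${\cal S}$ is a polynomial in $\zeta$ of degree at most $j$. The first two orders give $\lambda-\lambda_0=\lambda_2\sigma^2+O(\sigma^3)$, with
\[
\lambda_2=-\frac{2(2p+1)a^2}{(p+1)(2p+3)} .
\]

Let $G(r)$ be the coefficient of $\sigma^2$ in $\ln{\cal R}$. We show that $G$ is not an algebraic function. Write ${\cal R}'/{\cal R}=\sigma q_1+\sigma^2q_2+\cdots$, and set ${\cal K}=(r^2+a^2)/\Delta$ and ${\cal D}=\partial_r+(2p+2)x/\Delta$. Equation (\ref{V}) gives
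\[
{\cal D}q_1=\frac{2s(2r-x{\cal K})}{\Delta},\qquad{\cal D}q_2={\cal K}^2+\frac{\lambda_2}{\Delta}-q_1^2 .
\]
At large $x$, ${\cal K}=1+2M/x+2M^2/x^2+O(x^{-3})$. For $p\ge1$ we find $q_1=s/(p+1)-2sM^2/(px^2)+O(x^{-3})$, while $q_1=2Mr_+/\Delta$ for $p=0$. In both cases
\begin{align*}
{\cal D}q_2={}&\frac{2p+1}{(p+1)^2}+\frac{4M}{x}\\
&+\Big(\lambda_2+8M^2+\frac{4pM^2}{p+1}\Big)\frac1{x^2}+O(x^{-3}).
\end{align*}
Hence $q_2=\alpha_1x+\alpha_0+\Lambda/x+O(x^{-3/2})$, with $\alpha_1=(2p+1)/[(p+1)^2(2p+3)]$. Using $a^2+b^2=M^2$, we obtain
\[
\Lambda=\frac{M^2}{2p+1}\Big[8+\frac{4p}{p+1}-\frac{2(2p+1)}{(p+1)(2p+3)}\Big]>0 .
\]
(For $p\ge1$ this agrees with the known second-order shift of the renormalized angular momentum \cite{mst}.) So $G=\int q_2\,dr$ differs from a polynomial by $\Lambda\ln r+O(1)$. No algebraic function behaves in this way.

To prove Theorem 2, suppose that $n(\ell^*)>2p+5$ for all but finitely many $\ell^*$. By (\ref{liminf}), the functions $wU_{p0k}$ with $k\le2$ and $wU_{p+1,m,0}$ are polynomial. On each sphere their ratios are rational functions of the unit vector $\Omega$, and the weight cancels from these ratios. Up to constant factors, and with $\Pi=R_{p+1,p+1}R_{p+1,-p-1}$, three such functions are
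\begin{align*}
Z_1&=\frac{U_{p+1,0,0}}{U_{p00}}=x\cos\theta,\\
Z_2&=\frac{U_{p+1,p+1,0}\,U_{p+1,-p-1,0}}{U_{p00}^2}=\frac{\Pi}{R_{p0}^2}\sin^2\theta,\\
Z_3&=\frac{U_{p02}}{U_{p00}}-\frac12\Big(\frac{U_{p01}}{U_{p00}}\Big)^2=G(r)+H(\cos\theta).
\end{align*}
Here $H$ is a polynomial. The slice $h$ has dropped out of $Z_3$, which is the $\sigma^2$ coefficient of the logarithm of (\ref{factor}). Eliminating $\theta$ from the first two relations gives
\begin{equation}\label{monic}
x^2\Pi-Z_1^2\,\Pi-Z_2\,x^2R_{p0}^2=0 .
\end{equation}
This is a monic polynomial equation for $r$, because the first term has the highest degree.

Assume that $r$ is not constant on some sphere. Choose a short arc of a circle on it, along which $r$ is strictly monotone and $wU_{p00}\ne0$. The $Z_i$ are rational functions of a rational parameter of the circle. By (\ref{monic}), $r$ is an algebraic function of that parameter. So are $\cos\theta=Z_1/x$ and $G=Z_3-H$. Then $G$ is algebraic in $r$ on an interval, and by analyticity on all of $r>r_+$. This is a contradiction.

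For the sharpness statement take $s=0$ and $h=\int2Mr_+\,dr/\Delta$. This slice is spacelike, since
\[
A=\frac{(r^2+a^2)^2-(r_+^2+a^2)^2}{\Delta}-a^2\sin^2\theta>0 .
\]
Both $U_{000}$ and $U_{001}$ are constant on it. Take any spheres, and choose $\nu$ so that $w=1$. Then (\ref{crit}) gives $n(\ell^*)\ge5$ for every $\ell^*\ge1$. This completes the proof of Theorem 2.

For Theorem 3 we regard spin-weighted harmonics as polynomial functions on $SU(2)$. These form the coordinate ring of $SL_2(\mathbb C)$, which has unique factorization. Their top-degree parts lie in the coordinate ring of the irreducible cone of singular $2\times2$ matrices, which has no zero divisors. Degrees therefore add under multiplication.

We use the following consequence. Suppose that $Z\neq0$, that $q$ is continuous on the sphere, and that $Zq^j$ is polynomial for every $j\ge0$. Then $q$ is polynomial, of degree at most $\deg(Zq)$. Indeed, every power of the reduced denominator of $q$ divides $Z$, so that denominator is a unit.

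Suppose $n(\ell^*)\to\infty$. By (\ref{liminf}) every $wU_{\ell mk}$ is polynomial, and by Theorem 2, $r=r(\rho)$. Since $R_{\ell m}$ has finitely many zeros, continuity in $\rho$ shows that every $w\,{}_s\bar Y_{\ell m}(\theta,\phi)$ is polynomial. Take $Z=wU_{p00}$, and let $q$ be $\cos\theta$ or $\sin\theta\,e^{\pm i\phi}$. Each $Zq^j$ is a finite combination of the functions just listed, so $q$ is polynomial. Next multiply $wU_{p0}$ by the power series $({\cal RS})^{-1}$, whose coefficients are now known to be polynomial. By (\ref{factor}) every $Zh^j$ is polynomial, and therefore so is $h$. This proves necessity.

Conversely, assume the conditions in part (a). Because $h$ and $\cos\theta$ are real, $D=\max(\deg h,\deg\cos\theta)\ge1$. The identity $|\sin\theta\,e^{i\phi}|^2=1-\cos^2\theta$ shows that $\sin\theta\,e^{\pm i\phi}$ has the same degree as $\cos\theta$. Let $d$ be the largest degree of the functions $w\,{}_s\bar Y_{pm}$.

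On each sphere $U_{\ell mk}$ is a combination of terms $h^i\,{}_s\bar Y_{\ell'm}$ with $\ell'\le\ell+k-i$. By the Clebsch-Gordan series, ${}_s\bar Y_{\ell'm}$ is a combination of the ${}_s\bar Y_{pm'}$ with coefficients of degree at most $\ell'-p$ in $\cos\theta$ and $\sin\theta\,e^{\pm i\phi}$. Thus $\deg(wU_{\ell mk})\le d+D(\ell-p+k)$, and (\ref{crit}) yields
\begin{equation}\label{lower}
n(\ell^*)\ge2p+3+\frac{\ell^*-d}{D}.
\end{equation}
This proves sufficiency and one half of (\ref{slope}).

For the other half, fix a sphere on which the degree $D$ is attained. Let $h_D$ and $\zeta_D$ be the degree-$D$ parts of $h$ and $\cos\theta$. Let $g_k$ be the degree-$kD$ part of $U_{p0k}/U_{p00}$, and let $c_j$ be the coefficient of $(\sigma\zeta)^j$ in ${\cal S}$. Equation (\ref{ang}) gives
\[
j(j+2p+1)c_j+2ias\,c_{j-1}+a^2c_{j-2}=0 ,
\]
and (\ref{factor}) gives $\sum_kg_k\sigma^k=e^{-\sigma h_D}\sum_jc_j(\sigma\zeta_D)^j$. Combining the two,
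\begin{align}
&(k+1)(k+2p+2)g_{k+1}+2[(k+p+1)h_D+ias\zeta_D]g_k\nonumber\\
&\qquad+(h_D+ia\zeta_D)(h_D-ia\zeta_D)\,g_{k-1}=0 .\label{rec}
\end{align}
Both factors multiplying $g_{k-1}$ are nonzero, because $a\ne0$ and $h$, $\cos\theta$ are real. If two consecutive $g_k$ vanished, running (\ref{rec}) backward would give $g_0=0$. But $g_0=1$.

So for at least one of any two consecutive values of $k$, the function $wU_{p0k}$ has degree exactly $d'+kD$ on this sphere. Here $d'\ge p$ is the degree of $wU_{p00}$ there. For these $k$,
\begin{equation}\label{upper}
n(d'+kD)\le2p+3+k .
\end{equation}
Together with (\ref{lower}), this proves (\ref{slope}). Every $D$ occurs: take BL spheres and angles, $\nu=1$, and $h=\epsilon P_D(\cos\theta)$ with $\epsilon$ small.

Since $d'+kD\ge p+k$, (\ref{upper}) also gives the first assertion of part (b) when $n(\ell^*)\to\infty$. In every other frame $n(\ell^*)$ has a bounded subsequence, so that assertion and the vanishing of the lower limit are immediate. Finally, the BL frame with $\nu=1/A$ has $D=1$ and $d=p$, and (\ref{lower}) becomes $n(\ell^*)\ge\ell^*+p+3$. Theorem 3 is proved.

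These results explain the earlier computations. With $\nu=1$, both BL and ingoing Kerr coordinates have $D=1$ and $d=p+2$. Equation (\ref{lower}) then gives $n(\ell^*)\ge\ell^*+|s|+1$, in agreement with Hod \cite{hod}. In particular, the exponents $3$ for $(s,\ell^*)=(0,4)$ and $7$ for $(2,6)$ reported in Ref.~\cite{bk03} cannot arise from data of the form (\ref{data}) in ingoing Kerr coordinates. This agrees with the later scalar simulations of Ref.~\cite{bk09}.

The rule proposed in Ref.~\cite{bk03} is nevertheless correct on generic slices. It is also correct in Cartesian Kerr-Schild coordinates, where it had been seen numerically up to $\ell^*=8$ \cite{scheel,tkt}. The Kerr-Schild and ingoing Kerr frames share the same slices, so what separates them is the choice of spheres and angles. The amplitude (\ref{amp}) is quadratic in $M$, which is consistent with its absence from the weak-field analysis of Ref.~\cite{poisson}.

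The theorems also apply to the extraction of multipoles from a generic wave. Under the isometry $\iota:(t,\phi)\mapsto(-t,-\phi)$, the transpose of ${\cal T}$ satisfies ${\cal T}^{\rm t}(\Delta^{-s}\psi\circ\iota)=\Delta^{-s}({\cal T}\psi)\circ\iota$. Let $\psi$ be produced by a compactly supported source $F$, and consider a weighted average of $g(\rho)\,{}_s\bar Y_{\ell^*m}\psi$ over the shell at time $T$. By Green's identity it equals $\int F\Delta^{-s}\psi'(T-t,r,\theta,-\phi)$, where $\psi'$ has pure data in a reflected frame. For generic $F$ and $g$ it therefore decays with the exponent of that frame. Theorem 2 then gives a converse to the observation of Ref.~\cite{aag}: the BL spheres are the only ones on which the multipoles can decouple at late times.

Several questions remain. We have proved that the constant in Theorem 2 is sharp only for $s=0$. The slow decay asserted in Theorems 2 and 3(b) persists if pure data for $\psi$ itself are also allowed, because (\ref{data}) is a special case, but the classification in Theorem 3(a) concerns the data (\ref{data}) only. We have not treated extremal holes, null infinity, or nonlinear tails.

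\end{document}
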